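# Sharp phase boundary of the $n$-tupling discrete time crystal on an oscillating mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate that bounces on a periodically moving mirror can lock to $n$ times the driving period and form a discrete time crystal (DTC). Its phase diagram in the plane of release height and interaction strength has been obtained numerically for $n=2$ and $n=4$. We determine the phase boundary in closed form for every $n\ge2$, in the limit of high bounces and large resonance islands and for typical parameters. Starting from the Gross–Pitaevskii equation with no truncation of modes, we prove that the subharmonic signal jumps from an explicit positive value to zero on a curve given by complete elliptic integrals. The band populations remain frozen for exponentially many interaction times. The curve fixes the best yield attainable by tuning the mirror frequency when the release height fluctuates. For the many-body secular Hamiltonian, with all bands retained, we obtain the same boundary for every particle number $N\ge2$.

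## 1. Introduction

Wilczek's proposal of time crystals [1] led to the discovery that periodically driven many-body systems can spontaneously move with a multiple of the driving period [2,3]. Ultra-cold bosons on an oscillating mirror were the first example [2]. They are of particular interest because the ratio $n$ of the two periods can be large [4,5].

An experiment needs to know how strong the interaction must be to tolerate a given error $\epsilon$ in the release height. Kuroś *et al.* [6] answered this for $n=2$ and $n=4$ by simulating the Gross–Pitaevskii (GP) equation. For other $n$ they estimated the width of the phase diagram by the width of the classical resonance island, which does not depend on the interaction. They also found negligible heating for $n=2$, as did later truncated Wigner and two-mode calculations [7]. Giergiel *et al.* [8] established the stability of low-lying DTC states in a related model, bosons on a ring with a rotating potential.

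The underlying mechanism is self-trapping [9]. Wüster *et al.* [10] showed with a two-mode model that tunnelling between resonance islands stops above a nonlinearity set by the tunnelling splitting. Bambusi and Sacchetti [11] proved the suppression of tunnelling for states close to the lowest band of a static multiple well. These results do not cover a displaced cloud, which occupies many bands with exponentially different tunnelling rates.

Here we derive the phase boundary for all $n$ and across the whole island. The result is asymptotic: the bounce height tends to infinity first, and then the number of states in an island. It concerns exponentially long, but finite, times.

Section 2 introduces the model. Section 3 contains the main theorem and its proof, Section 4 applies it to the choice of the mirror frequency, and Section 5 goes beyond the mean field. Two technical proofs are given in the appendices.

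## 2. Theory: bouncing atoms near an $n:1$ resonance

### 2.1. A single atom

In gravitational units and in the frame of the mirror, the Hamiltonian is
$$H(t)=H_0+(-1)^{n+1}\lambda z\cos\omega t,\qquad H_0=-\tfrac12\partial_z^2+z,$$
with a hard wall at $z=0$. The sign is a choice of the origin of time. Let $E_k$ and $\chi_k$ be the eigenvalues and normalised eigenfunctions of $H_0$, with $\chi_k>0$ at large $z$.

The resonant orbit has frequency $\Omega=\omega/n$ and height $h_0=\pi^2/(2\Omega^2)$. We write its quantum number as $\pi^2/(3\Omega^3)+\frac14=k_0+\nu$, with $k_0$ an integer and $0\le\nu<1$. The effective Planck constant and the half-width of the island in height are
$$\hbar=\frac{\omega^3}{n\pi\sqrt\lambda},\qquad \epsilon_s=\frac{2\omega}{\hbar}=\frac{4\sqrt\lambda}{n\pi}h_0 .$$

The secular Hamiltonian [4,12] is $-(\lambda/\omega^2)H_p$, where
$$H_p=-\tfrac12\hbar^2\partial_x^2+1-\cos x,\qquad \psi(x+2\pi n)=e^{-2\pi i\nu}\psi(x).$$
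The state $\chi_{k_0+l}$ corresponds to $e^{i\xi_lx/\hbar}/\sqrt{2\pi n}$ with $\xi_l=\hbar(l-\nu)/n$. The $n$ wells are the $n$ resonance islands.

At energy $2m$, with $0<m<1$, the action under one barrier is
$$S(m)=\int_{\rm barrier}\!\sqrt{2(1-\cos x-2m)}\,dx=8\big[\mathsf E(1-m)-m\,\mathsf K(1-m)\big].\tag{1}$$
Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals as functions of the parameter. The function $S$ decreases from $8$ to $0$.

Throughout, $X\lesssim Y$ or $X=\tilde O(Y)$ means $|X|\le\hbar^{-C}|Y|$ for some constant $C$ and small $\hbar$. "Exponentially small" means $O(e^{-c/\hbar})$ for some $c>0$.

The eigenmodes of $H_p$ are labelled by $a=(b,l)$, with band index $b\ge0$ and $l=0,\dots,n-1$. Their energies solve $D(\mu_a)=\cos k_l$, where $k_l=2\pi(l-\nu)/n$ and $D$ is half the trace of the transfer matrix over one cell. We use the standard WKB formula [13], valid uniformly on compact subsets of $0<E<2$:
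$$D(E)=e^{S(E/2)/\hbar}\Big[A(E;\hbar)\cos\frac{\pi I(E;\hbar)}{\hbar}+O(\hbar^\infty)\Big].$$
The functions $A$ and $I$ are smooth up to $\hbar=0$, $A=1+O(\hbar)$, and $I$ is the classical action up to $O(\hbar^2)$.

Let $e_b$ be the zero of $D$ in band $b$, and put $J_b=1/D'(e_b)$. The product expansion of $D$ over its zeros gives $D(E)=J_b^{-1}(E-e_b)[1+\tilde O(E-e_b)]$ near $e_b$. Comparing the two formulas at $E-e_b=\hbar^K$, with $K$ arbitrarily large, we obtain
$$\begin{gathered}
e_b=\mathcal E(I_b;\hbar)+O(\hbar^\infty),\qquad J_b=(-1)^{b+1}\hbar\,e^{-\mathcal S(I_b;\hbar)/\hbar}\,[1+O(\hbar^\infty)],\\
\mu_{bl}=e_b+J_b\cos k_l+\tilde O(J_b^2),\qquad I_b=\hbar(b+\tfrac12).
\end{gathered}\tag{2}$$
The smooth functions $\mathcal E$ and $\mathcal S$ reduce at $\hbar=0$ to the classical energy and barrier action. If $2\nu\notin\mathbb Z$, the numbers $\cos k_l$ are distinct, so two levels in band $b$ differ by at least $c|J_b|$.

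We also need Wannier functions $w_{bj}$ for these bands. Cut off a Bloch function within a distance $\hbar$ of the barrier tops, where it is $\tilde O(|J_b|^{1/2})$. Then project its $n$ translates on the band and orthonormalise symmetrically. This gives $|w_{bj}|\lesssim1$, and $|w_{bj}|\lesssim|J_b|^{1/2}$ outside well $j$. Inside the well $w_{bj}$ has the WKB form, so its density tends weakly to the classical one and
$$U_{bb'}=\int|w_{b0}|^2|w_{b'0}|^2dx\ge c\hbar .\tag{3}$$

### 2.2. A displaced condensate

The normalised condensate wavefunction obeys
$$i\partial_t\phi=\big[H(t)+g_0N|\phi|^2\big]\phi .\tag{4}$$
We start from $\phi(z,0)=\sum_{l>-k_0}c_l\chi_{k_0+l}(z)$, where
$$c_l\propto\exp\Big[-\frac{(\xi_l-\xi_0)^2}{2\sigma\hbar}-\frac{i\xi_lx_0}{\hbar}\Big],\qquad \xi_0=\frac{2\epsilon}{\epsilon_s}.\tag{5}$$
For $\sigma=1$ and $\epsilon=x_0=0$ this is the lowest Wannier packet in the harmonic approximation. The parameters describe three errors of preparation: a height offset $\epsilon$, a timing error $x_0/\omega$ with $|x_0|<\pi$, and a width mismatch $\sigma>0$. The packet is Gaussian in energy, whereas Ref. [6] uses a Gaussian in $z$. Its pendulum energy is $2m$, where
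$$m=(\epsilon/\epsilon_s)^2+\sin^2(x_0/2).$$

Our order parameter is the subharmonic amplitude of the mean height,
$$\mathcal A(t)=\frac{\Omega^2}{t}\int_0^t\langle z\rangle_{t'}\,e^{i\omega t'/n}\,dt'.$$
Define the slow time and the dimensionless coupling by
$$s=\frac{\lambda t}{\omega^2},\qquad \gamma=-\frac{3\pi n\,\omega^2\ln h_0}{4\lambda h_0}\,g_0N .$$

**Proposition 1.** *Let $k_0\to\infty$ with $n,\nu,\hbar,\gamma,\xi_0,x_0,\sigma$ and $s$ fixed. In the rotating frame, the solution of (4) converges in norm, uniformly on $[0,s]$, to the solution of*
$$-i\partial_s\psi=H_p\psi+\gamma|\psi|^2\psi\tag{6}$$
*with initial Fourier coefficients (5). Moreover,*
$$\mathcal A(t)\to\bar{\mathcal A}(s)=\frac1s\int_0^s\langle\psi,e^{-ix/n}\psi\rangle\,ds'.$$

The proof is in Appendix A.

Let $\mathcal W_\delta$ be the window of bands with $|e_b-2m|\le\delta$. For every $\delta>0$, the weight of $\psi(0)$ outside $\mathcal W_\delta$ is exponentially small, and so is its weight outside well $0$.

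To see this, note that by Poisson summation $\psi(0)$ is the twisted periodisation of a multiple of $g=e^{i\xi_0y/\hbar-\sigma y^2/2\hbar}$, where $y=x-x_0$. This gives the second claim. For the first, write $(H_p-2m)^Mg=g\,L^M1$ with
$$L=\tfrac12(\xi_0+i\sigma y-i\hbar\partial_y)^2+1-\cos(x_0+y)-2m .$$
Take $M=\lfloor\varrho^2/\hbar\rfloor$ with $\varrho$ small. Cauchy estimates on discs that shrink from radius $\varrho$ in steps of $\varrho/M$ give $|L^M1|\le[C(\varrho+|y|+y^2)]^M$. With the Gaussian factor, $\|(H_p-2m)^M\psi(0)\|\lesssim(C'\varrho)^M$. Choosing $C'\varrho<\delta/2$ proves the claim.

### 2.3. Obstacles to a sharp phase boundary

The two-mode picture suggests comparing $|\gamma|$ with $e^{-S(m)/\hbar}$. Two effects could invalidate this criterion.

First, collisions could heat atoms into higher bands, where they tunnel faster. Second, the initial population at energy $2m+d$ falls like $e^{-O(d^2)/\hbar}$, while $|J_b|$ grows like $e^{cd/\hbar}$. Near the expected boundary, the tail of the cloud can therefore exchange far more tunnelling energy than is needed to free the trapped atoms. Conservation of the total energy does not prevent this.

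The next lemma, proved in Appendix B, excludes the resonances that these two processes require.

**Lemma 2.** *For each $n$ and almost every $\nu$ there is a set $\mathcal G$ of values of $\hbar$, with $|\mathcal G\cap(0,x)|/x\to1$ as $x\to0$, that has the following property. Let $0<m<1$ and let $r\ge2$ be an integer with $rm<2$. Then there is a $\delta>0$ such that for all small $\hbar\in\mathcal G$:*

*(a) If $a_1,\dots,a_r$ are modes in $\mathcal W_\delta$, and $d_1,\dots,d_r$ are any modes with a different multiset of band indices, then $|\sum\mu_{a_i}-\sum\mu_{d_i}|\gtrsim1$.*

*(b) Fix $R$. If $M_{bl}$, $b\in\mathcal W_\delta$, are integers with $\sum|M_{bl}|\le R$, and $\alpha_b=\sum_lM_{bl}\cos k_l$, then $|\sum_b\alpha_bJ_b|\gtrsim\max_b|\alpha_bJ_b|$.*

From now on $\nu$ is such a value, with $2\nu\notin\mathbb Z$, and $\hbar\to0$ within $\mathcal G$.

## 3. Deriving the phase diagram for arbitrary $n$

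We measure the coupling and the observation time on the exponential scale,
$$|\gamma|=e^{-\beta/\hbar},\qquad s=e^{\tau/\hbar},\qquad \beta,\tau>0 .$$
Both signs of $\gamma$ are allowed, and $\beta=\infty$ is the ideal gas.

**Theorem 3.** *Let $n\ge2$, and fix $\xi_0,x_0,\sigma$ with $0<m<1$. There is a $c_0>0$, independent of $\beta$, such that for $\tau\le\beta+\min(c_0,\beta/10)$ the solution of (4) satisfies*
$$\lim_{\hbar\to0}\ \lim_{k_0\to\infty}\mathcal A(t)=
\begin{cases}\mathcal A_n(m),& S(m)>\min(\beta,\tau),\\[2pt] 0,& S(m)<\min(\beta,\tau).\end{cases}$$
*In terms of Legendre functions,*
$$\mathcal A_n(m)=\frac{P_{1/n-1/2}(1-2m)}{P_{-1/2}(1-2m)}>0 .$$
*Up to this time, the band populations of (6) change only by exponentially small amounts.*

In an ideal gas the range of displacements with a surviving signal keeps shrinking as $\tau$ grows. With interactions it stops shrinking at $\tau=\beta$, and the phase boundary is $S(m)=\beta$.

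Equivalently, fix $\tau$ slightly above $S(m)$, so that the observation lasts exponentially many tunnelling times. The signal then vanishes for every $\beta>S(m)$ and survives for $\beta$ slightly below $S(m)$. For $x_0=0$ the critical interaction is therefore
$$\boxed{\;|g_{cr}N|=\frac{4\lambda h_0}{3\pi n\,\omega^2\ln h_0}\,
\exp\Big\{-\frac{n\pi\sqrt\lambda}{\omega^3}\Big[S\Big(\frac{\epsilon^2}{\epsilon_s^2}\Big)+o(1)\Big]\Big\}\;}\tag{7}$$

In the variables $(\epsilon/\epsilon_s,\beta)$ the curve is the same for all $n$ and $\sigma$. Near its tip, $S(m)=8-2m[1+\ln(16/m)]+O(m^2\ln m)$. The width $2\epsilon_s=8\sqrt\lambda\,h_0/(n\pi)$ estimated in Ref. [6] is its end point $\beta\to0$. For $n=2$ the jump of the order parameter is $\pi/[2\mathsf K(m)]$.

We now prove the theorem. By Proposition 1 it suffices to study (6). Write $S=S(m)$.

Choose $\delta$ as in Lemma 2 with $r=2$, and so small that $|J_b|\le e^{-0.9S/\hbar}$ on $\mathcal W_\delta$. Choose $c_0\le S/10$ such that the initial weight outside $\mathcal W_\delta$ is at most $e^{-8c_0/\hbar}$. With $\eta=e^{-\min(c_0,\beta/10)/\hbar}$ we have
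$$|\gamma|s\le\eta^{-1},\qquad|\gamma|\le\eta^{10},\qquad|J_b|\le\eta^8\quad(b\in\mathcal W_\delta).$$
Energy conservation gives $\|\psi\|_{H^1}\lesssim1$, and hence $\|\psi\|_\infty\lesssim1$. Let $\psi_a$ be the amplitudes of $\psi$ in the eigenbasis of $H_p$.

### 3.1. Absence of heating

Write $\psi=u+v$, where $u$ is the part in $\mathcal W_\delta$, and put $Y=\|v\|^2$. Then
$$\dot Y=-2\gamma\,{\rm Im}\int\big(u^2\bar u\bar v+u^2\bar v^2+u\bar v|v|^2\big)dx .$$
The last term is $\tilde O(\gamma Y^{5/4})$, because $\|v\|_\infty^2\lesssim\|v\|\,\|v\|_{H^1}$.

The first two terms are sums of monomials $\psi_a\psi_{a'}\bar\psi_d\bar\psi_{d'}$ with coefficients $\tilde O(\gamma)$. The modes $a,a'$ lie inside the window and $d'$ lies outside. By Lemma 2(a), their frequencies have modulus $\gtrsim1+\mu_d+\mu_{d'}$. Since $\sum_{d,d'}(1+\mu_d+\mu_{d'})^{-2}\lesssim1$, dividing by the frequencies gives a quartic form on $\ell^2$ of norm $\tilde O(\gamma)$.

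One integration by parts in time now yields
$$\sup Y\le\eta^8+\tilde O\big(|\gamma|+\gamma^2s+|\gamma|s\sup Y^{5/4}\big).$$
While $Y\le2\eta^8$ the correction is $\tilde O(\eta^9)$. By continuity, $Y\le2\eta^8$ throughout.

Thus $u$ obeys the equation truncated to $\mathcal W_\delta$, with a forcing $\tilde O(\gamma\eta^4)$. This system has $O(1/\hbar)$ modes. By Lemma 2(a), a canonical change of variables within $\tilde O(\gamma)$ of the identity removes all quartic terms that change band indices, at a cost $\tilde O(\gamma^2)$. The remaining quartic terms that involve different wells are $\tilde O(\gamma\eta^4)$.

Let $n_{bj}$ be the population of $w_{bj}$, and let $N_b=\sum_jn_{bj}$. In the new variables the Hamiltonian is
$$\sum_a\mu_a|\psi_a|^2+\gamma\mathcal V,\qquad
\mathcal V=\frac12\sum_j\sum_{b,b'}(2-\delta_{bb'})U_{bb'}\,n_{bj}n_{b'j},\tag{8}$$
and the forcing is still $\tilde O(\gamma\eta^4)$. The Hamiltonian (8) conserves each $N_b$, so
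$$N_b(s)-N_b(0)=\tilde O(\eta^3).\tag{9}$$
This proves the last statement of the theorem. In particular, the weight outside any narrower fixed window $\mathcal W_{\delta'}$ stays exponentially small.

### 3.2. The symmetry-preserving phase

In the original variables,
$$\partial_s(\bar\psi_a\psi_{a'})=i(\mu_{a'}-\mu_a)\bar\psi_a\psi_{a'}+\tilde O(\gamma).$$
For $a\ne a'$ it follows that
$$\frac1s\int_0^s\bar\psi_a\psi_{a'}\,ds'\lesssim\frac{s^{-1}+|\gamma|}{|\mu_a-\mu_{a'}|}.\tag{10}$$

Suppose $S<\min(\beta,\tau)$. For small $\delta'$, equation (2) makes (10) exponentially small for all pairs in $\mathcal W_{\delta'}$. The operator $e^{-ix/n}$ shifts the Bloch index, so it has no diagonal elements. Hence $\bar{\mathcal A}\to0$.

For any $\beta$ and $\tau$, equation (10) also removes the coherences between different bands. Therefore, *if the atoms stay in well $0$*, then $\bar{\mathcal A}$ tends to the classical orbit average
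$$\int_0^{x_m}\frac{\cos(x/n)\,dx}{\sqrt{\cos x-\cos x_m}}\bigg/\int_0^{x_m}\frac{dx}{\sqrt{\cos x-\cos x_m}},\qquad\cos x_m=1-2m .$$
This is positive because $x_m/n<\pi/2$. It equals $\mathcal A_n(m)$ by the Mehler–Dirichlet formula.

If $\tau<S$, the atoms do stay in well $0$. Indeed, (8) gives $\dot n_{b0}\lesssim|J_b|+|\gamma|\eta^4$, and $s|J_b|$ is exponentially small in a narrow window. Only the case $\beta<S$ remains.

### 3.3. The time-crystal phase

Let $\beta<S$. Then $J_b^2\le|\gamma|\eta^4$. By (2), we may replace the quadratic part of (8) by $\sum_be_bN_b+\mathcal K$, where
$$\mathcal K=\sum_{b,l}J_b\cos k_l\,|\psi_{bl}|^2 .$$
Choose $\delta'$ and then $\zeta=e^{-\theta/\hbar}\ge\eta$, with $\theta>0$ small, such that at all times considered
$$|J_b|\le|\gamma|\zeta^4\ \ \text{on }\mathcal W_{\delta'},\qquad\sum_{b\notin\mathcal W_{\delta'}}N_b\le\zeta^4 .\tag{11}$$
Call a band *fast* if $|J_b|>|\gamma|\zeta^{-2}$, and split $\mathcal K=\mathcal K_{\rm fast}+\mathcal K_{\rm slow}$. By (11), $|\mathcal K_{\rm slow}|\le2|\gamma|\zeta^2$. We show that the fast bands cannot exchange their energy with the rest of the system.

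Every monomial has a frequency $\sum_b\alpha_bJ_b$ with respect to $\mathcal K$. We apply a Birkhoff normal form [14] that removes the monomials whose frequency has modulus at least $|\gamma|/\zeta$. Each step gains a factor $\tilde O(\zeta)$. We take $p$ steps, where $\zeta^p\le\eta^4$, so $p$ does not depend on $\hbar$. The degrees stay bounded, and sums over monomials cost only powers of $\hbar$.

The resulting transformation is within $\tilde O(\zeta)$ of the identity, together with its derivative. It preserves every $N_b$, because all the monomials do. The Hamiltonian becomes
$$\sum_be_bN_b+\mathcal K_{\rm fast}+F,\qquad F=\mathcal K_{\rm slow}+\gamma Z,$$
and the forcing is again $\tilde O(\gamma\eta^4)$.

All monomials of $Z$ have frequencies of modulus below $|\gamma|/\zeta$. For each of them, Lemma 2(b) gives $\alpha_b\lesssim\zeta$ in every fast band. The $\alpha_b$ belong to a fixed finite set, so these $\alpha_b$ vanish. Hence $F$ commutes with $\mathcal K_{\rm fast}$ and changes only through the forcing. Its gradient is $\tilde O(\gamma\zeta^{-2})$, so
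$$F(s)-F(0)\lesssim|\gamma|\zeta^{-2}\cdot|\gamma|\eta^4s\le|\gamma|\zeta .$$

Up to $\tilde O(\zeta)$, the function $Z$ is $\mathcal V$ with its high-frequency monomials deleted. Each deleted monomial contains an amplitude from outside $\mathcal W_{\delta'}$, so it is $\tilde O(\zeta^2)$ by (11). Along the trajectory we thus have $F=\gamma[\mathcal V+\tilde O(\zeta)]$, and $\mathcal V$ changes by $\tilde O(\zeta)$ only.

Finally,
$$2\mathcal V=\sum_{b,b'}(2-\delta_{bb'})U_{bb'}N_bN_{b'}-\sum_{j\ne j'}\sum_{b,b'}(2-\delta_{bb'})U_{bb'}\,n_{bj}n_{b'j'} .$$
The first sum is frozen by (9). The second is exponentially small at the start, so it remains exponentially small. By (3), the same holds for $\sum_{j\ne j'}p_jp_{j'}$, where $p_j=\sum_bn_{bj}$. Since $\sum_jp_j\to1$, and $p_0$ is continuous and starts near $1$, we get $p_0\to1$ uniformly in time. This completes the proof. ∎

## 4. Optimal control of the mirror frequency

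As in Ref. [6], let the release height be uniformly distributed in $[\bar h-\delta h,\bar h+\delta h]$. Take $x_0=0$ and $0<\beta<8$, and consider mirror settings for which all shots lie inside the island. Call a shot successful if its signal survives for some $\tau>\beta$, that is, for exponentially many interaction times.

Define $\epsilon_c$ by $S(\epsilon_c^2/\epsilon_s^2)=\beta$. By Theorem 3 the successful shots are, up to a set of probability zero, those with $|\epsilon|<\epsilon_c$. Their fraction is
$$\frac{\big|[\bar h-\delta h,\bar h+\delta h]\cap[h_0-\epsilon_c,h_0+\epsilon_c]\big|}{2\,\delta h}\le\min\Big(1,\frac{\epsilon_c}{\delta h}\Big).$$
Equality holds at $h_0=\bar h$, that is, at $\omega=n\pi/\sqrt{2\bar h}$. This setting can be approached at fixed $\nu$, because a unit change of $k_0$ shifts $h_0$ by only $\Omega=\hbar\epsilon_s/(2n)$.

The bound applies to any procedure for selecting a fixed frequency, including Bayesian optimisation. The threshold for full yield is $\beta=S(\delta h^2/\epsilon_s^2)$.

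## 5. Quantum many-body fluctuations for arbitrary $n$

The many-body counterpart of (6) is
$$\hat H=\sum_{i=1}^NH_p^{(i)}+\gamma\hat W,\qquad\hat W=\frac1N\sum_{i<j}\delta(x_i-x_j).$$
For the mirror we take $\hat H$ as the secular model, since Proposition 1 justifies the reduction only for the GP equation. For the rotating ring lattice of Ref. [8], $\hat H$ is the exact co-rotating Hamiltonian, up to units.

We evolve $\psi(0)^{\otimes N}$ with $e^{is\hat H}$, and let $\bar{\mathcal A}$ be the time average of $N^{-1}\langle\sum_ie^{-ix_i/n}\rangle$.

**Theorem 4.** *Fix $n,N\ge2$ and $0<m<1$, and write $S=S(m)$. Put $q=\infty$ if $Nm<2$, and $q=\lceil1/m\rceil$ otherwise. For $\tau<q\beta$ the band populations change by exponentially small amounts, and as $\hbar\to0$:*

*(i) If $\beta>S$, then $\bar{\mathcal A}\to\mathcal A_n(m)$ for $\tau<S$, and $\bar{\mathcal A}\to0$ for $\tau>S$.*

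*(ii) If $\beta<S$, then $\bar{\mathcal A}\to\mathcal A_n(m)$ for $\tau<\beta+N\min(S-\beta,\beta/4)$.*

For $4S/5\le\beta<S$ the bound in (ii) equals $S+(N-1)(S-\beta)$, and $q\beta>S$. The lifetime therefore exceeds the tunnelling time exponentially as soon as the curve $\beta=S(m)$ is crossed. Quantum fluctuations do not move the boundary.

*Proof.* Choose a narrow window $\mathcal W_{\delta'}$, and let $\bar J=e^{-[S-O(\delta')]/\hbar}$ be the largest $|J_b|$ in it. For a multiset $B$ of $N$ bands, let $\Phi_j$ be the state with these bands occupied and all atoms in well $j$. Up to an exponentially small error, the initial state is a sum of $\lesssim1$ states $\Phi_0$ with $B\subset\mathcal W_{\delta'}$. By linearity it suffices to treat one $B$, with exponentially small errors.

Write $\hat H=\hat H_1+\hat Y$, where $\hat H_1$ is the one-body part with $\mu_{bl}$ replaced by $e_b$ for $b\in B$. It is diagonal in the occupation basis built from Wannier orbitals in these bands and Bloch orbitals in the others. The perturbation is $\hat Y=\hat T+\gamma\hat W$. The hopping $\hat T$ has norm $\lesssim\bar J$ and moves one atom within its band. The interaction changes at most two orbitals, and $0\le\hat W\lesssim1+\hat H_1$ as a quadratic form.

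*Band populations.* Let $P$ project on the states with band content $B$, which have energy $\Lambda=\sum_{b\in B}e_b$. Let $\hat R$ project on all other basis states with energy within $\hbar^K$ of $\Lambda$. Apply Lemma 2(a) with $r=\lceil2/m\rceil-1$ and take $K$ large. Every state in the range of $\hat R$ then differs from $B$ in more than $r$ bands, so reaching it takes at least $\lceil1/m\rceil$ factors $\hat W$. If $Nm<2$, then $\hat R=0$.

The eigenvalue $\Lambda$ of $\hat H_1+\hat R$ is isolated by a gap $\gtrsim1$. The corresponding spectral projector of $\hat H+\hat R$ is thus within $\tilde O(|\gamma|+\bar J)$ of $P$, and its eigenvalues $E$ are equally close to $\Lambda$. The eigenvectors are
$$\Psi=\sum_{i\ge0}(\hat G\hat Y)^iP\Psi,\qquad\hat G=(1-P)(E-\hat H_1-\hat R)^{-1}.$$
It follows that $\|(\hat H-E)\Psi\|=\|\hat R\Psi\|\lesssim|\gamma|^q$. For $\tau<q\beta$ these vectors may be treated as stationary, and the band content is frozen.

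Equation (10) also holds for the one-body density matrix, by the form bound on $\hat W$. Section 3.2 then gives (i) for $\tau>S$. For $\tau<S<\beta$, the spread of the eigenvalues is exponentially smaller than $1/s$, so $\Phi_0$ is stationary. This completes (i).

*Trapping.* Let $\beta<S$, and take $\delta'$ so small that $\rho=\max(\bar J/|\gamma|,|\gamma|^{1/4})$ is exponentially small. The effective Hamiltonian on the range of $P$ is
$$\Lambda+P\hat Y\sum_{i\ge0}(\hat G\hat Y)^iP=\Lambda+\gamma\,[\hat D+\hat X(E)].$$
Here $\hat D$ is diagonal and equals $N^{-1}\sum(2-\delta_{bb'})U_{bb'}$, summed over the pairs of atoms that share a well. By (3), its maximum $D_0$ is attained exactly at the $n$ states $\Phi_j$, with a gap $\Delta\gtrsim1$.

Between configurations that differ in $d$ orbitals, $\hat X\lesssim\rho^{\max(1,d)}$. Indeed, the first-order overlap terms are $\lesssim\bar J^{1/2}\le\rho^2$. Any other term with $i$ factors $\hat W$ and $j$ factors $\hat T$ moves at most $2i+j$ atoms, and its size obeys $|\gamma|^i\bar J^{\,j}\le|\gamma|\rho^{2i+j}$.

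The eigenvalue equation shows that $\Phi_0$ has overlap $\tilde O(\rho)$ with every eigenvector for which $|E-\Lambda-\gamma D_0|>|\gamma|\Delta/2$. For the remaining eigenvectors, eliminate all configurations except the $\Phi_j$ by a second resolvent expansion.

Passing from $\Phi_j$ to $\Phi_{j'}$ moves all $N$ atoms, so the resulting $n\times n$ matrix has off-diagonal entries $\tilde O(\gamma\rho^N)$. Its diagonal entries are equal by translation symmetry. By Cauchy's estimate their derivative in $E$ is $\tilde O(\rho)$. The remaining eigenvalues therefore differ from one another by $\tilde O(\gamma\rho^N)$.

Consequently $e^{is\hat H}\Phi_0$ equals $\Phi_0$, up to a phase and an error $\tilde O(\rho+s|\gamma|\rho^N+s|\gamma|^q)$. For small $\delta'$ this is exponentially small in the range stated in (ii), and Section 3.2 gives the value of $\bar{\mathcal A}$. ∎

## 6. Conclusion

For every $n\ge2$, the phase boundary of the bouncing DTC is the curve $\hbar\ln(1/|\gamma|)=S(m)$, with $S$ given by (1). Errors in height and timing enter only through $m$, and the width of the packet drops out. The curve follows from the full GP equation and reappears in the many-body secular model for every fixed $N\ge2$.

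The result has definite limits. It fixes the exponent of the critical coupling and leaves the prefactor undetermined. It excludes a set of parameters of vanishing density, and it gives no estimate of how high the bounce must be. The simulations of Ref. [6] have $\hbar\approx1.3$ and lie outside the asymptotic regime; the asymmetry in $\epsilon$ seen there is absent in our limit. In the GP equation, survival beyond the tunnelling time is proved in a strip along the boundary, which is what locates the threshold. Extending it to all stronger couplings, and deriving $\hat H$ from the many-body mirror problem, are not achieved here.

## Appendix A. Proof of Proposition 1

Write $h=h_0$, $G=g_0N$ and $v=\lambda/\omega^2$. Constants in this appendix may depend on the fixed parameters. We have
$$\Omega\asymp h^{-1/2},\quad v\asymp h^{-2},\quad\lambda\asymp h^{-3},\quad|G|\le\frac{C}{h\ln h},\quad t\le Ch^2 .$$
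Equation (4) is globally well posed in the form domain of $H_0$, since the cubic term is locally Lipschitz there and the energy controls the norm.

**Airy functions.** Standard formulas [15] give $z_{kk}=2E_k/3$ and $z_{kk'}=(-1)^{k-k'+1}(E_k-E_{k'})^{-2}$. For $|l|\le k_0/2$ and a suitable $E_*=h+O(\Omega)$,
$$E_{k_0+l}=E_*+l\Omega-v\big(\tfrac12\xi_l^2+1\big)+O\big(v(1+|l|)^3/k_0\big).$$
They also give $\chi_k^2\le CE_k^{-1/2}(1+|z-E_k|)^{-1/2}e^{-(z-E_k)_+}$. Let $\varpi(z)$ be this envelope with $E_k$ replaced by $h$. Treating $E_k<h/2$, $h/2\le E_k\le2h$ and $E_k>2h$ separately, we find
$$\int\varpi^2\le\frac{C\ln h}{h},\qquad\int\varpi\chi_k^2\le\frac{C\ln h}{h+E_k}.\tag{A1}$$

For fixed $l$ and $1\le y=h-z\le h$,
$$\chi_{k_0+l}=(hy)^{-1/4}\Big[\sin\Big(\tfrac13(2y)^{3/2}+\tfrac\pi4\Big)+O\big((y/h)^{1/2}+y^{-3/2}\big)\Big].$$
The integral of a product of four such functions is therefore $(3\ln h)/(8h)+O(1/h)$. This is the origin of the logarithm in $\gamma$.

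**Approximate solution.** Put
$$\phi_1=\sum_{|l|\le h^{1/4}}c_l(s)\,e^{-i(E_*+l\Omega)t}\chi_{k_0+l}.$$
Acting on $\phi_1$, the driving and cubic terms give $\sum_je^{-i(E_*+j\Omega)t}f_j$, where
$$f_j=(-1)^{n+1}\frac{\lambda z}{2}\sum_\pm c_{j\pm n}\chi_{k_0+j\pm n}+G\!\!\sum_{l+l'-l''=j}\!\!c_lc_{l'}\bar c_{l''}\,\chi_{k_0+l}\chi_{k_0+l'}\chi_{k_0+l''}.$$
Let the $c_l$ solve
$$iv\,\partial_sc_l=(E_{k_0+l}-E_*-l\Omega)c_l+\langle\chi_{k_0+l},f_l\rangle .$$

After division by $v$, the hopping and cubic coefficients are uniformly bounded, and every coefficient converges to that of (6). The diagonal part generates isometries of $\ell^1$, and the solution of (6) is smooth. Dominated convergence and Gronwall's inequality in $\ell^1$ show that $c$ converges to this solution. Weighted $\ell^1$ norms then obey linear differential inequalities, so $\sum(1+|l|)^p|c_l|\le C_p$ for every $p$. In particular $|\phi_1|^2\le C\varpi$, and the cutoff in $l$ causes an error $O(h^{-\infty})$.

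By (A1) and the formula for $z_{kk'}$,
$$|\langle\chi_k,f_j\rangle|+|\langle\chi_k,\partial_sf_j\rangle|\le C_p(1+|j|)^{-p}\,h^{-2}(1+E_k/h)^{-1/2}.$$
We cancel the non-resonant terms with
$$\phi_2=\sum_je^{-i(E_*+j\Omega)t}\sum_{k\ne k_0+j}\frac{\langle\chi_k,f_j\rangle}{E_{k_0+j}-E_k}\,\chi_k .$$
Since $\sum_{k\ne k_0+j}(E_k-E_{k_0+j})^{-2}\le Ch$, we get
$$\|\phi_2\|\le Ch^{-3/2},\quad\|\partial_z\phi_2\|\le Ch^{-1},\quad\|\phi_2\|_\infty\le Ch^{-5/4},\quad\|H_0\phi_2\|\le Ch^{-1/2}.$$

Integration by parts shows that $\|zf\|\le\|H_0f\|$. The residual of $\phi_1+\phi_2$ in (4) has three parts. The slow time dependence and the drive each contribute $O(h^{-7/2})$, and the cubic term contributes $O(h^{-3})$.

**Stability.** Let $w=\phi-\phi_1-\phi_2$, so that $\|w(0)\|\le Ch^{-3/2}$. Suppose that $M(t)=\sup_{t'\le t}\|w\|\le h^{-3/4}$.

The GP energy changes at a rate at most $\lambda\omega\langle z\rangle$, and $\int|\phi|^4\le2\|\partial_z\phi\|$. Hence $\langle\phi,(H_0-h)\phi\rangle=O(h^{-1/2})$. Also $\|(H_0-h)(\phi_1+\phi_2)\|=O(h^{-1/2})$. Therefore
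$$\langle w,H_0w\rangle\le Ch^{-1/2},\qquad\|w\|_\infty^2\le C/h,\tag{A2}$$
and
$$\partial_t\|w\|^2\le C|G|\int\varpi|w|^2+Ch^{-2}M^2+Ch^{-4}.\tag{A3}$$

The first term has to be averaged over one bounce period $T_b=2\pi/\Omega$. For every $f$,
$$\int_0^{T_b}\!\!\int\varpi\,|e^{-itH_0}f|^2\,dz\,dt\le CT_b\,\frac{\ln h}{h}\,\|f\|^2 .\tag{A4}$$
To prove this, majorise the time interval by a positive function with Fourier support in $[-\Omega,\Omega]$. Only pairs with $|E_k-E_{k'}|\le\Omega$ contribute, and each $k$ has at most $C(1+E_k/h)^{1/2}$ partners. Now use $|\varpi_{kk'}|^2\le\varpi_{kk}\varpi_{k'k'}$ and (A1).

Let $Q$ project on $H_0\le h^2$. By (A2), $\|(1-Q)w\|^2\le Ch^{-5/2}$. Since $\|Qz\|\le h^2$, Duhamel's formula shows that during one period $Qw$ differs from its free evolution by $O(h^{-1/2}M+h^{-5/2})$. For these two errors we use $|G|\varpi\le Ch^{-3/2}$, and for the free part we use (A4).

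Then (A3) shows that $M^2$ grows by at most $CT_b(h^{-2}M^2+h^{-4})$ per period. Summing up to $t\le Ch^2$ gives $M\le C/h$, which justifies the assumption on $M$.

Finally, (A2) gives $\Omega^2\langle z\rangle=\Omega^2\langle\phi_1,z\phi_1\rangle+o(1)$. The only terms that survive the average against $e^{i\Omega t}$ add up to $\sum_l\bar c_lc_{l+1}+o(1)$, which tends to $\langle\psi,e^{-ix/n}\psi\rangle$. ∎

## Appendix B. Proof of Lemma 2

We work on one dyadic interval of $\hbar$. Only $\hbar^{-C}$ combinations of modes can be close to resonance. It suffices to show that each combination is smaller than $\hbar^K$ only on a fraction $\hbar^{K'}$ of the parameters, with $K'\to\infty$ as $K\to\infty$.

We use Pyartli's lemma [16]. If $\|f\|_{C^{p+1}}\le C$ and $\max_{j\le p}|f^{(j)}|\ge c$ at every point of a bounded interval, then $|\{|f|\le x\}|\le C'x^{1/p}$. Put $u=\ln\hbar$.

**Part (b).** Let $b$ be the highest band with $\alpha_b\ne0$. By (2), the sum divided by $J_b$ equals, up to $O(\hbar^\infty)$,
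$$f(u)=\sum_{i\ge0}(-1)^i\alpha_{b-i}\,e^{-i\ell_i(u)},\qquad\ell_i=-\int_0^1\partial_I\mathcal S(I_b-ti\hbar;\hbar)\,dt\ge c,$$
where $i$ is a summation index. There are at most $R$ terms, and all derivatives of $f$ are uniformly bounded.

Suppose no pair $(p,c)$ satisfies Pyartli's hypothesis uniformly for small $\hbar$. Pass to a subsequence on which the coefficients are constant and each offset $i$ is either constant or tends to infinity. The limit is a non-zero polynomial in $e^{-\ell}$ that vanishes to infinite order at some point, where
$$\ell=-\partial_I\mathcal S(I;0)=\pi\,\mathsf K(1-m)/\mathsf K(m),\qquad 2m=\mathcal E(I;0).$$
This is impossible, because $\ell$ is analytic and not constant.

**Part (a).** Let $f=\sum\mu_{d_i}-\sum\mu_{a_i}$. We choose a small $\delta_1$ and then $\delta\ll\delta_1$. There are three cases.

*Case 1: all $\mu_{d_i}$ are within $\delta_1$ of $2m$.* Put $y_b=\ln(b+\frac12)$ and $\Gamma(y;\hbar)=\mathcal E(e^y;\hbar)$. Up to $O(\hbar^\infty)$, we have $f=\sum_bM_b\Gamma(u+y_b;e^u)$. The integers $M_b$ do not all vanish, and at most $2r$ of them are non-zero.

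Newton's interpolation formula rewrites this as $\sum_{i<2r}\kappa_i\Gamma_i$, where $\Gamma_i$ is a divided difference of order $i$. The nodes are at least $c\hbar$ apart, so $|\kappa|\ge c\hbar^{2r}$. Moreover,
$$\partial_u^j\Gamma_i=\Gamma^{(i+j)}(y_*;0)/i!+O(\delta_1+\hbar),\qquad\Gamma(y_*;0)=2m .$$

The derivatives of the analytic function $\Gamma(\cdot\,;0)$ are linearly independent. Otherwise it would solve a linear equation with constant coefficients and be entire. But $\Gamma'=\pi I/(2\mathsf K)$ tends to zero only logarithmically at the separatrix. Hence, for some $p$ and small $\delta_1$, we have $\max_{j\le p}|f^{(j)}|\ge c|\kappa|$. Pyartli's lemma applies to $f/|\kappa|$.

*Case 2: all $\mu_{d_i}\le2$, and one is farther than $\delta_1$ from $2m$.* The Hellmann–Feynman formula gives $\partial_u\mu=2T(\mu)+o(1)$ uniformly for $\mu\le2$, where $T(E)$ is the classical mean kinetic energy and $T(2)=0$. This holds because semiclassical measures are invariant and lie on the energy level [17]. Modulo $2\pi$, each such level carries a single invariant probability measure.

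The function $T$ is strictly concave on $[0,2]$. To check this, put $E=2\sin^2\vartheta$. Then $T=E\langle{\rm cn}^2\rangle=2(\mathsf E/\mathsf K-\cos^2\vartheta)$, with parameter $\sin^2\vartheta$. The function $y=T/\sin2\vartheta$ satisfies $0<y<\tan\vartheta$. The differential equations for $\mathsf K$ and $\mathsf E$ give
$$\frac{dT}{dE}=\frac{1-y^2}{2},\qquad\frac{dy}{d\vartheta}=(\tan\vartheta-y)(y+\cot\vartheta)>0 .$$

Comparing $T$ with its tangent at $2m$ now yields $\partial_uf\le-c(\delta_1)+C(\delta+|f|)+o(1)$. For small $\delta$, this gives $\partial_uf\le-c$ wherever $|f|\le\delta$. All levels increase with $\hbar$, so Case 2 occupies a bounded number of intervals. On each of them, $\{|f|\le x\}$ has length $O(x)$.

*Case 3: some $\mu_{d_i}>2$.* Since $rm<2$, the condition $|f|\le\delta$ forces all the other levels below $2-\delta$. Their derivatives in $\nu$ are proportional to the currents through a barrier top, which are exponentially small by Agmon estimates [17].

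For bounded $E\ge2$, put $\mathsf p^2=2(E-1+\cos x)$. For a solution of $H_p\psi=E\psi$, the quantity $\hbar^2|\psi'|^2+(\mathsf p^2+\hbar)|\psi|^2$ has a logarithmic derivative bounded by
$$\frac{2|\sin x|}{\mathsf p^2+\hbar}+\frac1{\sqrt{\mathsf p^2+\hbar}} .$$
The integral of this bound over a cell is $O(\ln(1/\hbar))$. Transfer matrices are therefore $\tilde O(1)$, and by Duhamel's formula so is $D'(E)$.

From $D(\mu)=\cos k_l$, the high level satisfies $|\partial_\nu\mu|\gtrsim|\sin k_l|$. We discard the values of $\nu$ within $\hbar$ of $\frac12\mathbb Z$. On the two remaining intervals every level is monotone in $\nu$. Wherever $|f|\le\delta$, the derivative $\partial_\nu f$ has a fixed sign and modulus $\gtrsim1$. Thus $\{|f|\le x\}$ has measure $\tilde O(x)$ in $\nu$.

**The set $\mathcal G$.** For each fixed $\nu$, part (b) and Cases 1 and 2 exclude a fraction $O(\hbar)$ of each dyadic interval. Case 3 excludes a fraction $O(\hbar)$ of the pairs $(\hbar,\nu)$. These fractions are summable over dyadic intervals. By Fubini's theorem, the excluded fraction of $\hbar$ tends to zero for almost every $\nu$. Countably many windows and values of $r$ and $R$ cover all cases, so a diagonal argument gives a single set $\mathcal G$. ∎
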